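\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HFhat}{\widehat{\mathrm{HF}}}
\newcommand{\HFred}{\mathrm{HF}_{\mathrm{red}}}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}

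\begin{document}
\title[Reduced Floer homology and splicing]
{Reduced Heegaard Floer homology, degree-one maps and splicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be obtained by splicing the complements of arbitrary knots in
homology spheres $Y_1$ and $Y_2$. We prove that
$\rank\HFred(Y)\ge\rank\HFred(Y_1)+\rank\HFred(Y_2)$, and that this holds in
each parity of the Maslov grading. We also prove that, for every $m$ and in
each parity, the kernel of $U^m$ on $\HFred(Y)$ is at least as large as its
kernel on $\HFred(Y_j)$. The case $m=1$ contains the known rank inequality for
$\HFhat$. The first inequality is sharp, and its analogue for $\HFhat$ is false.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A closed oriented $3$-manifold $Y$ \emph{$1$-dominates} another one, $Y'$, if
there is a map $Y\to Y'$ of degree one. Such a map is surjective on fundamental
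groups and cannot increase simplicial volume, so one expects $Y$ to be the more
complicated of the two. For the Heegaard Floer homology of Ozsv\'ath and Szab\'o
\cite{OS-disks}, which we take with coefficients in $\F=\Z/2$, this expectation
leads to the following question (compare \cite{KL}, \cite[Question 1.1]{BE} and
\cite[Question 1.13]{HRW}).

\begin{quest}\label{que:main}
Suppose that $Y$ $1$-dominates $Y'$. Is $\rank\HFhat(Y)\ge\rank\HFhat(Y')$?
For homology spheres, is $\rank\HFred(Y)\ge\rank\HFred(Y')$?
\end{quest}

Karakurt and Lidman \cite{KL} proved the inequality for $\HFred$ when both
manifolds are Seifert fibered homology spheres.

Splicing provides degree-one maps outside the Seifert fibered setting. For
$j=1,2$, let $K_j$ be an oriented knot in an integral homology sphere $Y_j$,
with meridian $\mu_j$ and Seifert longitude $\lambda_j$. The \emph{splice}
$Y=Y(K_1,K_2)$ is the union of the two knot exteriors, glued by
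$\mu_1\mapsto\lambda_2$ and $\lambda_1\mapsto\mu_2$. It is a homology sphere,
and pinching one exterior to a solid torus shows that it $1$-dominates each
$Y_j$. Bagherifard and Eftekhary \cite[Theorem 1.1]{BE} proved that
\begin{equation}\label{eq:hat}
\rank\HFhat(Y)\ge\rank\HFhat(Y_1)
\end{equation}
if $Y_2$ is an $L$-space. Hanselman, Rasmussen and Watson
\cite[Theorem 1.12]{HRW} proved \eqref{eq:hat} without this assumption, and
extended it to pinches of rational homology spheres along tori. Binns and Ghosh
\cite{BG} treated pinches onto the twisted $I$-bundle over the Klein bottle.
These results concern $\HFhat$, which counts the cyclic summands of $\HFred$ but
not their lengths. For $\HFred$, the closest earlier work is that of Karakurt,
Lidman and Tweedy \cite{KLT}, who deal with the Seifert fibered case through an
inequality for the correction terms of a splice.

Here we compare the modules $\HFred$ for all splices. If $Y$ is a homology
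sphere, we regard $\HFred(Y)$ as the quotient of $\HF^+(Y)$ by its tower, and
write $\HFred^\e(Y)$, $\e\in\Z/2$, for the part whose Maslov grading has parity
$\e$. The tower is even. Set
\[
r^\e(Y)=\dim\HFred^\e(Y)\qquad\text{and}\qquad
r^\e_m(Y)=\dim\Ker\big(U^m:\HFred^\e(Y)\to\HFred^\e(Y)\big).
\]

\begin{thm}\label{thm:main}
Let $K_1\subset Y_1$ and $K_2\subset Y_2$ be knots in integral homology spheres,
and let $Y=Y(K_1,K_2)$. For each $\e\in\Z/2$ and each $m\ge1$,
\begin{align}
r^\e(Y)&\ge r^\e(Y_1)+r^\e(Y_2),\label{eq:sum}\\
r^\e_m(Y)&\ge\max\{r^\e_m(Y_1),\,r^\e_m(Y_2)\}.\label{eq:max}
\end{align}
\end{thm}

Since $\rank\HFhat(Y)=1+2r_1^0(Y)+2r_1^1(Y)$, inequality \eqref{eq:hat} follows
from the case $m=1$ of \eqref{eq:max}. Every torus in a homology sphere
exhibits it as a splice, so \eqref{eq:sum} may be iterated: $r^\e(Y)$ is at
least the sum of the numbers $r^\e$ of all the homology spheres in a splice
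decomposition of $Y$. The two parities together give a bound which involves the
correction term $d$.

\begin{cor}\label{cor:d}
For every splice $Y=Y(K_1,K_2)$,
\[
\rank\HFred(Y)\ge\rank\HFred(Y_1)+\rank\HFred(Y_2)
+\tfrac12\big|d(Y)-d(Y_1)-d(Y_2)\big|.
\]
\end{cor}

The next statement shows that this bound is sharp, and that the maximum in
\eqref{eq:max} cannot in general be replaced by a sum. For pairwise coprime
integers $a_1,\dots,a_n\ge 2$ and a partition $\{1,\dots,n\}=I\sqcup I'$, the Seifert
fibered sphere $Y=\Sigma(a_1,\dots,a_n)$ is a splice of
\begin{equation}\label{eq:seifert}
Y_1=\Sigma\Big((a_i)_{i\in I},\prod_{i\in I'}a_i\Big)\qquad\text{and}\qquad
Y_2=\Sigma\Big((a_i)_{i\in I'},\prod_{i\in I}a_i\Big),
\end{equation}
all three being oriented as links of singularities \cite{EN}.

\begin{prop}\label{prop:sharp}
Equality holds in Corollary~\ref{cor:d} for all the splices \eqref{eq:seifert}.
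Moreover, there is a sequence of such splices along which $\rank\HFhat(Y)\to\infty$ and
\[
\frac{\rank\HFhat(Y)}{\rank\HFhat(Y_1)+\rank\HFhat(Y_2)}\longrightarrow\frac1{\sqrt2}.
\]
\end{prop}

Theorem~\ref{thm:main} answers both parts of Question~\ref{que:main} for the
maps which come from splicing. We do not settle the question for arbitrary
degree-one maps.

In Section~\ref{sec:surgery} we recall the surgery formula of Ozsv\'ath and
Szab\'o \cite{OS-surgery} and Zemke's formula for connected sums \cite{Zemke}.
In Section~\ref{sec:tate} we rewrite the surgery formula as the cohomology of a
complex of sheaves on a rational elliptic surface, near a nodal fiber. This is
suggested by the mirror symmetry between the torus and the Tate curve, due to
Lekili and Perutz \cite{LP}, although no result from mirror symmetry is used.
The surface is a blow-up of the plane, and projective transformations allow us
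to move one knot complex into general position with respect to the other, in the
spirit of Kleiman \cite{Kleiman}. The lemmas needed for this are proved in
Section~\ref{sec:lemmas}. In Section~\ref{sec:proof} we deduce the results above
from semicontinuity.

\section{Floer homology and surgery on connected sums}\label{sec:surgery}

Let $J$ be a knot in a homology sphere $Z$. Its knot Floer complex $C$ is a
finitely generated free complex over $\F[u,v]$, and we put $U=uv$. There are two
gradings $(\gr_w,\gr_z)$, in which $u$, $v$ and the differential have degrees
$(-2,0)$, $(0,-2)$ and $(-1,-1)$. The two gradings have the same parity, which
makes $C$ a $\Z/2$-graded complex. The Alexander grading is
$\frac12(\gr_w-\gr_z)$.

Let $B\subset C[v^{-1}]$ and $B'\subset C[u^{-1}]$ be the parts of Alexander
grading zero, so that
\[
C[v^{-1}]=B\otimes\F[v^{\pm1}]\qquad\text{and}\qquad
C[u^{-1}]=B'\otimes\F[u^{\pm1}].
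\]
Both $B$ and $B'$ are graded free $\F[U]$-complexes homotopy equivalent to
$\mathrm{CF}^-(Z)$. In particular, $H(B)$ is the sum of a copy of $\F[U]$ in even
degree and a finite-dimensional torsion module. The \emph{flip map} is a graded
homotopy equivalence $\phi:B'\to B$. We extend it to a map
$C[u^{-1}]\to C[v^{-1}]$ which is semilinear over the ring isomorphism
\[
\gamma:\F[U,u^{\pm1}]\to\F[U,v^{\pm1}],\qquad \gamma(U)=U,\quad\gamma(u)=v^{-1}.
\]
Define
\[
\X(C,\phi)=\mathrm{Cone}\Big(C\xrightarrow{\ x\,\mapsto\, x+v^{-1}\phi(x)\ }C[v^{-1}]\Big),
\qquad
\X^+(C,\phi)=\X(C,\phi)\otimes_{\F[U]}\F[U^{\pm1}]/\F[U].
\]
We keep the $\Z/2$-grading on the source of the cone and shift it on the target.
After decomposing by Alexander grading, this is the usual mapping cone
$\bigoplus A_s\to\bigoplus B_s$, in which $A_s$ maps to $B_s$ and to $B_{s-1}$.

\begin{prop}[Ozsv\'ath--Szab\'o, Zemke]\label{prop:cone}
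There are isomorphisms of relatively $\Z/2$-graded $\F[U]$-modules
\begin{align*}
\HF^+(Z_{-1}(J))&\cong H\big(\X^+(C,\phi)\big),\\
\HF^+\big((Z_1\#Z_2)_{-1}(J_1\#J_2)\big)&\cong
H\big(\X^+(C_1\otimes_{\F[u,v]}C_2,\ \phi_1\otimes\phi_2)\big),
\end{align*}
where $(C_j,\phi_j)$ is associated with the knot $J_j$ in the homology sphere $Z_j$.
\end{prop}

The first isomorphism is \cite[Theorem 1.1]{OS-surgery}. The second is
\cite[Theorem 1.1]{Zemke}, with the box tensor product written out. It is
stated there for the completed minus version, and the plus version follows by
the usual truncation to a finite mapping cone.

The following description of a splice is well known (compare \cite{KLT}).

\begin{lem}\label{lem:splice}
Let $Z_j$ be the result of $+1$-surgery on $K_j\subset Y_j$ and let
$J_j\subset Z_j$ be the dual knot. Then $Y_j=(Z_j)_{-1}(J_j)$ and
$Y(K_1,K_2)=(Z_1\#Z_2)_{-1}(J_1\#J_2)$.
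\end{lem}

\begin{proof}
The meridian of $J_j$ is $m_j=\mu_j+\lambda_j$ and its longitude is $\lambda_j$.
The slope $-1$ is $\lambda_j-m_j=-\mu_j$, which gives the first claim. Surgery
with slope $-1$ on $J_1\#J_2$ is the union of the two exteriors, glued by
$m_1\mapsto m_2$ and $\lambda_1-m_1\mapsto-\lambda_2$ (see \cite[Section 1]{Zemke}).
This map sends $\mu_1$ to $\lambda_2$ and $\lambda_1=m_1-\mu_1$ to
$m_2-\lambda_2=\mu_2$.
\end{proof}

\begin{lem}\label{lem:strict}
The map $\phi:B'\to B$ is homotopic to an isomorphism of $\Z/2$-graded
$\F[U]$-complexes.
\end{lem}

\begin{proof}
Each of $B$ and $B'$ is the direct sum of a minimal complex, whose differential
is divisible by $U$, and acyclic pieces $\F[U]\xrightarrow{1}\F[U]$. The homotopy
class of $\phi$ is determined by its component between the minimal parts, and
this component is an isomorphism by the graded Nakayama lemma. The complexes $B$
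and $B'$ are obtained from $C$ by setting $v=1$ and $u=1$, respectively. By
homogeneity, the differential from even to odd degree has the same rank in $B$,
$B'$ and $C$, and so does the differential from odd to even degree. Hence $B$
and $B'$ have equally many acyclic pieces of each parity. Any isomorphism
between the acyclic parts completes the construction.
\end{proof}

Homotopic flip maps give isomorphic cones in Proposition~\ref{prop:cone}. From
now on we therefore assume that $\phi$ is an isomorphism of $\Z/2$-graded
complexes. The induced map on homology still preserves the $\Z$-grading.

\section{Surgery formula and the Tate curve}\label{sec:tate}

Let $k$ be an algebraic closure of $\F$. For a regular separated noetherian
scheme $X$ of finite dimension, let $D(X)$ be the derived category of
$\Z/2$-graded complexes of quasi-coherent sheaves whose cohomology sheaves
$\cH^0$ and $\cH^1$ are coherent. Ordinary sheaves are placed in even degree.
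Tensor products, duals, pull-backs and push-forwards are derived. They satisfy
the projection, base change and K\"unneth formulas as usual, since the objects
are just dg-modules over $\cO_X[t^{\pm1}]$ with $\deg t=2$. By regularity, an
object of $D(X)$ is represented on each affine open set by a complex of
projective modules of finite rank. If $\dim X=1$, every object is the direct
sum of its cohomology sheaves. We write $\HH=\HH^0\oplus\HH^1$ for
$\Z/2$-graded hypercohomology, and $H^i$ for ordinary sheaf cohomology.

Choose a nodal cubic in $\PP^2_k$ and a smooth cubic which meets it
transversally in nine points $p_0,\dots,p_8$. Blowing up these points gives an
elliptic fibration $f:S\to\PP^1$, and the exceptional curves
$\sigma_0,\dots,\sigma_8$ are disjoint sections. Let $E=f^{-1}(0)$ be the
strict transform of the nodal cubic, and let $o$ be its node. Set
\[
S^\circ=S\setminus\{o\},\qquad E^\circ=E\setminus\{o\},\qquad L=\cO_S(-\sigma_0).
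\]
The curve $E^\circ$ is affine. Since $H^*(S,\cO)\to H^*(\sigma_0,\cO)$ is an
isomorphism, we have $H^*(S,L)=0$.

Let $\Lambda$ be the completed local ring of $\PP^1$ at $0$, and let
$\iota:\cE=S\times_{\PP^1}\Spec\Lambda\to S$ be the projection. The scheme $\cE$
is regular, it has the section $\sigma_0$, and its special fiber is an
irreducible nodal curve. By Tate's uniformization theorem it is the Tate curve
whose parameter is a uniformizer of $\Lambda$ (see \cite[VII, \S\S1--2]{DR}, and
\cite{LP} for the toric construction). We call this uniformizer $U$, so that
$\Lambda=k[[U]]$. Explicitly, there are compatible \'etale maps
\[
p:\Spec k[u,v]/(U^m)\longrightarrow mE,\qquad U=uv,\quad m\ge1,
\]
with the following properties. The origin is the only point over $o$. Each of
the open sets $\{v\ne0\}$ and $\{u\ne0\}$ maps isomorphically onto
$mE\setminus\{o\}$, and the two parametrizations differ by $\gamma$. In the first
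of them, $\sigma_0$ is given by $v=1$.

Let $Q$ be a finitely generated $k[u,v]$-module with a $\gamma$-semilinear
isomorphism $\phi:Q[u^{-1}]\to Q[v^{-1}]$. This is a descent datum for each of
the maps $p$. By Grothendieck's existence theorem \cite[5.1.4]{EGA}, the
descended sheaves come from a coherent sheaf $\widetilde Q$ on $\cE$. The functor
$Q\mapsto\widetilde Q$ is exact, preserves tensor products, and takes free
modules to vector bundles. The map $p$ and the inclusion of $mE\setminus\{o\}$
form an elementary Nisnevich cover of $mE$ by affine schemes. Its Mayer--Vietoris
sequence shows that the cohomology of $\widetilde Q|_{mE}$ is computed by
\begin{equation}\label{eq:cech}
Q/U^m\xrightarrow{\ x\,\mapsto\, x+\phi(x)\ }Q[v^{-1}]/U^m .
\end{equation}

For example, $(k[u,v],v\gamma)$ defines a line bundle with the section
$\theta=\sum_{s\in\Z}U^{s(s-1)/2}v^s$. We have $\theta\equiv1+u+v$ modulo $U$, and
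$\theta$ vanishes at $v=1$ because the terms $s$ and $1-s$ cancel. Thus the
divisor of $\theta$ is $\sigma_0$, and $\iota^*L$ is defined by
$(k[u,v],v^{-1}\gamma)$.

Extending scalars to $k$, a pair $(C,\phi)$ as in Section~\ref{sec:surgery}
defines a $\Z/2$-graded complex of vector bundles $\widetilde C$ on $\cE$. By
construction,
\begin{equation}\label{eq:constant}
\widetilde C\cong B\otimes_{\F[U]}\cO\qquad\text{on the completion of $\cE$ along $E^\circ$.}
\end{equation}
Let $V=\Tors H(B)\otimes_\F k$. This is a finite-dimensional $\Z/2$-graded
vector space, and a sum of modules $k[U]/(U^a)$.

We call $\cF\in D(S)$ \emph{split} if $\cF|_{S^\circ}\cong\cO\oplus\tau$ for some
$\tau\in D(S^\circ)$ whose cohomology is supported on $E^\circ$. A tensor product
of split objects is split.

\begin{prop}\label{prop:model}
For every knot $J\subset Z$ there is a split object $\cF\in D(S)$ with
$\iota^*\cF\cong\widetilde C$. Moreover, $\cH^\e(\tau)$ is a direct sum of sheaves
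$\cO_{aE}|_{S^\circ}$, one for each summand $k[U]/(U^a)$ of $V^\e$.
\end{prop}

\begin{proof}
The module $N=H(C)/\Tors$ is bigraded, torsion-free of rank one, and lies in
even degree. Its double dual is free on a homogeneous generator $x$. After
inverting $u$ or $v$, the module $N$ is already free, so it agrees with its
double dual away from the origin. Let $b$ and $b'$ be the homogeneous generators
of $H(B)/\Tors$ and $H(B')/\Tors$. They have the same degree and $\phi_*b'=b$.
We have $x=v^sb=u^{s'}b'$ for some integers $s,s'$. The first expression gives
$\gr_w(x)=\deg b$ and the second gives $\gr_z(x)=\deg b'$. Therefore $x$ has
Alexander grading zero, $s=s'=0$ and $\phi_*x=x$.

It follows that there is a map $\cH^0(\widetilde C)\to\cO_\cE$ which is
surjective away from $o$ and whose kernel is the $U$-torsion subsheaf. The sheaf
$\cH^1(\widetilde C)$ is $U$-torsion. On the generic fiber of $\cE$ we thus get
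an isomorphism $\widetilde C\cong\cO$. For some $c\ge0$, its product with $U^c$
extends to a morphism $\widetilde C\to\cO_\cE$. Let $\cO_\cE\to T$ be the map to
the cone of this morphism. The cohomology of $T$ is killed by a power of $U$, so
$\iota_*T\in D(S)$ and $\iota^*\iota_*T\cong T$. Define
\[
\cF=\mathrm{Cone}(\cO_S\to\iota_*T)[-1]\otimes\cO_S(cE).
\]
Since $\cO_S(E)$ is trivial on $\cE$, we have $\iota^*\cF\cong\widetilde C$.

On $S^\circ$, the quotient of $\cH^0(\cF)$ by its torsion subsheaf is $\cO$, and
$\cH^1(\cF)$ is torsion. By \eqref{eq:constant}, the torsion subsheaves are the
sums of sheaves $\cO_{aE}$ described in the statement. They are supported on the
affine curve $E^\circ$ and have no higher cohomology. Hence the section $1$ of
$\cO$ lifts to $\cH^0(\cF)$, and then to a morphism $\psi:\cO\to\cF|_{S^\circ}$,
because the obstructions lie in these higher cohomology groups. The cone $\tau$
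of $\psi$ has the required cohomology sheaves.

It remains to show that the connecting map $\tau\to\cO[1]$ is zero. It is an
element of $\HH^1(S^\circ,\tau^\vee)$. As $\tau^\vee$ is supported on $E^\circ$,
its vanishing can be checked after completion along $E^\circ$. There
$\cF\cong B\otimes\cO$, and the projection of $B$ onto its free summand $\F[U]$
takes $\psi$ to a unit. So $\psi$ has a left inverse there, and the connecting
map vanishes.
\end{proof}

For $\cF\in D(S)$, define a $\Z/2$-graded complex of $\Lambda$-modules by
\[
\Pi(\cF)=R\Gamma\big(\cE,\iota^*(\cF\otimes L)\big).
\]
If $\cF$ is split, then $H(\Pi(\cF))$ has rank one, and its free part is odd.
Indeed, on the generic fiber $\cF\otimes L$ is a line bundle of degree $-1$.

Now fix knots $K_j\subset Y_j$ with splice $Y$. Let $J_j\subset Z_j$ be as in
Lemma~\ref{lem:splice}, and let $C_j$, $B_j$, $V_j$, $\cF_j$ and $\tau_j$ be the
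objects associated with $J_j$.

\begin{prop}\label{prop:dictionary}
For $\e\in\Z/2$ there are isomorphisms of $k[U]$-modules
\[
\Tors H^\e(\Pi(\cF_j))\cong\HFred^\e(Y_j)\otimes k,\qquad
\Tors H^\e(\Pi(\cF_1\otimes\cF_2))\cong\HFred^\e(Y)\otimes k .
\]
\end{prop}

\begin{proof}
Let $\cF$ be $\cF_j$ or $\cF_1\otimes\cF_2$, and let $(C,\phi)$ be $(C_j,\phi_j)$
or $(C_1\otimes C_2,\phi_1\otimes\phi_2)$ accordingly. Then
$\iota^*(\cF\otimes L)$ is defined by $(C,v^{-1}\phi)$. By \eqref{eq:cech},
$\Pi(\cF)\otimes\Lambda/U^m\cong(\X(C,\phi)/U^m)\otimes k$. Taking the direct
limit under multiplication by $U$ gives
\[
\Pi(\cF)\otimes_\Lambda\Lambda[U^{-1}]/\Lambda\ \cong\ \X^+(C,\phi)\otimes k .
\]
The free summand of $H(\Pi(\cF))$ contributes a tower in odd degree to the left
side. A summand $\Lambda/U^a$ in degree $\e$ contributes a copy of $\Lambda/U^a$
in degree $\e+1$, which has parity $\e$ relative to the tower. Now apply
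Proposition~\ref{prop:cone} and Lemma~\ref{lem:splice}.
\end{proof}

\section{Splicing and sheaves on rational surfaces}\label{sec:lemmas}

We begin with an observation which will be used twice.

\begin{lem}\label{lem:extend}
Let $X$ be a smooth surface, $x\in X$ a closed point, $M$ a line bundle and
$\mathcal G\in D(X)$. Let $\psi:M\to\mathcal G$ be a morphism defined on
$X\setminus\{x\}$. If $\xi\in H^i(X,M)$ with $i>0$, then the class $\psi(\xi)$ on
$X\setminus\{x\}$ extends to a class in $\HH^{i\bmod2}(X,\mathcal G)$.
\end{lem}

\begin{proof}
The class $\xi$ vanishes on an affine neighborhood $W$ of $x$, so $\psi(\xi)$
vanishes on $W\setminus\{x\}$. By the Mayer--Vietoris sequence it can be glued to
the zero class on $W$.
\end{proof}

\begin{lem}\label{lem:global}
If $\cF\in D(S)$ is split, then
$\dim\HH^0(S,\cF\otimes L)=\dim\Tors H^0(\Pi(\cF))$.
\end{lem}

\begin{proof}
We have $f_*L=\cO(-1)[-1]$, since $L$ has degree $-1$ on the fibers and
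$H^*(S,L)=0$. Consequently
\[
f_*(\cF\otimes L)\cong\mathcal N[-1]\oplus\mathcal T^0\oplus\mathcal T^1[-1],
\]
where $\mathcal N$ is a line bundle and $\mathcal T^\e$ is the torsion sheaf at
$0$ with stalk $\Tors H^\e(\Pi(\cF))$. The inclusion $\cO\to\cF|_{S^\circ}$
identifies $\cO(-1)$ with $\mathcal N$ away from $0$. Apply
Lemma~\ref{lem:extend} to the preimage of an affine line containing $0$, the
point $o$, and a generator of $H^1(L)$ over that line. It shows that this
identification extends to a map $\cO(-1)\to\mathcal N$ on all of $\PP^1$. Hence
$H^1(\PP^1,\mathcal N)=0$, and $\HH^0(S,\cF\otimes L)=H^0(\PP^1,\mathcal T^0)$.
\end{proof}

The next lemma computes the cohomology of a tensor product whose factors are in
general position. In its statement and proof we omit the symbol $\otimes$.

\begin{lem}\label{lem:transverse}
Let $X$ be a smooth projective surface and $M$ a line bundle with $H^*(X,M)=0$.
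Let $D_1,D_2\subset X$ be curves, with points $o_1\in D_1\setminus D_2$ and
$o_2\in D_2\setminus D_1$. Put $W_j=X\setminus\{o_j\}$ and $W=W_1\cap W_2$. Suppose
that $\mathcal G_j\in D(X)$ and $\mathcal G_j|_{W_j}\cong\cO\oplus\tau_j$, with
$\tau_j$ supported on $D_j$. Then, as $\Z/2$-graded vector spaces,
\[
\HH(X,\mathcal G_1\mathcal G_2M)\cong
\HH(X,\mathcal G_1M)\oplus\HH(X,\mathcal G_2M)\oplus\HH(W,\tau_1\tau_2M).
\]
\end{lem}

\begin{proof}
We apply the Mayer--Vietoris sequence of $X=W_1\cup W_2$ to $M$,
$\mathcal G_jM$ and $\mathcal G_1\mathcal G_2M$. Set
\begin{gather*}
N_j=\HH(W_j,M),\qquad T_j=\HH(W,\tau_jM),\qquad T_{12}=\HH(W,\tau_1\tau_2M),\\
R_1=\HH(W_2,\mathcal G_1M),\qquad R_2=\HH(W_1,\mathcal G_2M).
\end{gather*}
Since $M$ is acyclic, $\HH(W,M)=N_1\oplus N_2$. Since
$H^0(W_j,M)=H^0(X,M)=0$, the space $N_j$ is spanned by classes of positive degree.
Also, $\tau_1$ vanishes near $o_2$, so any tensor product with $\tau_1$ has the
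same cohomology on $W_1$ as on $W$. The symmetric statement holds for $\tau_2$.

The Mayer--Vietoris map for $\mathcal G_1M$ has the form
\[
(N_1\oplus T_1)\oplus R_1\longrightarrow N_1\oplus N_2\oplus T_1,
\]
and on $N_1\oplus T_1$ it is the inclusion. Lemma~\ref{lem:extend}, applied to
$o_1\in W_2$, gives a graded subspace $N_2'\subset R_1$ which maps isomorphically
onto the summand $N_2$. Thus $N_1\oplus T_1\oplus N_2'$ maps isomorphically onto
the target. The Mayer--Vietoris map is therefore surjective, and its kernel is
$\HH(X,\mathcal G_1M)\cong R_1/N_2'$. In the same way we find $N_1'\subset R_2$
which maps isomorphically onto $N_1$, and $\HH(X,\mathcal G_2M)\cong R_2/N_1'$.

For $\mathcal G_1\mathcal G_2M$, use the splitting of $\mathcal G_1$ on $W_1$ and
that of $\mathcal G_2$ on $W_2$. The Mayer--Vietoris map becomes
\[
(R_2\oplus T_1\oplus T_{12})\oplus(R_1\oplus T_2\oplus T_{12})\longrightarrow
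N_1\oplus N_2\oplus T_1\oplus T_2\oplus T_{12}.
\]
The subspace $(N_1'\oplus T_1)\oplus(N_2'\oplus T_2\oplus T_{12})$ maps
isomorphically onto the target. So this map is surjective too, and its kernel is
isomorphic to $R_2/N_1'\oplus T_{12}\oplus R_1/N_2'$.
\end{proof}

To reach general position, we blow down $\sigma_1,\dots,\sigma_8$. This gives a
map $\pi:S\to P$, where $P$ is the blow-up of $\PP^2$ at $p_0$. The stabilizer
$G\subset\mathrm{PGL}_3(k)$ of $p_0$ is a connected group acting on $P$. It
preserves the exceptional curve and is transitive on its complement. For $g\in G$
consider the fiber product
\[
\Gamma_g=\{(x,y)\in S\times S\ :\ \pi(x)=g\,\pi(y)\},
\]
with its projections $\rho_1,\rho_2:\Gamma_g\to S$.

\begin{lem}\label{lem:family}
The schemes $\Gamma_g$ have the following properties.
\begin{enumerate}
\item They are the fibers of a closed subscheme $\Gamma\subset G\times S\times S$
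which is flat over $G$.
\item If $\Delta\subset S\times S$ is the diagonal, there is an exact sequence
\[
0\longrightarrow\bigoplus_{\ell=1}^8\cO_{\sigma_\ell\times\sigma_\ell}(-1,-1)
\longrightarrow\cO_{\Gamma_{\id}}\longrightarrow\cO_\Delta\longrightarrow0 .
\]
\item For $g$ in a dense open subset of $G$, each $\rho_j$ is the blow-up of
eight distinct points of $S\setminus E$, and $\rho_1^*L\cong\rho_2^*L$. The curves
$D_j=\rho_j^{-1}(E)$ satisfy $D_1\cdot D_2=8$, and neither of them passes through
the node $o_j$ of the other.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The scheme $\Gamma$ is a preimage of the diagonal of $P\times P$, so it is
locally defined by two equations. The fibers of $\Gamma_g\to P$ are points, with
finitely many exceptions of dimension at most two. Hence $\dim\Gamma_g=2$, the two
equations form a regular sequence on each $\{g\}\times S\times S$, and $\Gamma$ is
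flat over $G$.

(2) Near any given pair of points of $\sigma_\ell$, choose a chart in which
$\pi$ has the form $(s,t)\mapsto(s,st)$. The equations of $\Gamma_{\id}$ are then
$s=s'$ and $s(t-t')=0$. So $\Gamma_{\id}$ is the reduced union of $\Delta$ and the
surfaces $\sigma_\ell\times\sigma_\ell$, each of which meets $\Delta$ in its own
reduced diagonal. The ideal of the diagonal of $\PP^1\times\PP^1$ is $\cO(-1,-1)$.

(3) Let $\bar E=\pi(E)$, so that $\bar E\cdot\bar E=8$. By transitivity, for
general $g$ the images of $p_1,\dots,p_8,\pi(o)$ under $g$ and under $g^{-1}$ all
lie outside $\bar E$. Then $\Gamma_g$ is the blow-up of $P$ at the sixteen
distinct points $p_\ell$ and $gp_\ell$, and $D_1,D_2$ are the strict transforms
of $\bar E$ and $g\bar E$. None of the sixteen points lies on both curves, so
$D_1\cdot D_2=8$. The assertion about the nodes holds by the choice of $g$.
Finally, $L$ is pulled back from a line bundle on $P$ which is preserved by $G$.
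\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the notation of Proposition~\ref{prop:dictionary}. For $g\in G$ set
\[
\mathcal K_g=\big((\cF_1\otimes L)\boxtimes\cF_2\big)\otimes\cO_{\Gamma_g}\in D(S\times S).
\]
By Lemma~\ref{lem:family}(1), these are the restrictions of a single object
$\mathcal K\in D(G\times S\times S)$. The idea is to compare $g=\id$ with a general
$g$. Each of the two computations contains an extra term, and the extra terms
are equal.

For $1\le\ell\le8$, the section $\sigma_\ell$ lies in $S^\circ$, meets $E$
transversally in one point, and is disjoint from $\sigma_0$. So $L$ is trivial on
$\sigma_\ell$. Since $\cO_{\PP^1}(-1)$ is acyclic, Proposition~\ref{prop:model}
gives an isomorphism of $\Z/2$-graded vector spaces
\begin{equation}\label{eq:section}
\HH\big(\sigma_\ell,\cF_j|_{\sigma_\ell}(-1)\big)\cong V_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, inequality \eqref{eq:sum}]
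Let $h(g)=\dim\HH^0(S\times S,\mathcal K_g)$ and let $w$ be the dimension of the
even part of $V_1\otimes_kV_2$. The push-forward of $\mathcal K$ to $G$ is locally
a finite free complex, and its fiber at $g$ computes $\HH(S\times S,\mathcal K_g)$.
Hence $h(\id)\ge h(g)$ for general $g$.

Lemma~\ref{lem:family}(2), the K\"unneth formula and \eqref{eq:section} give
\[
h(\id)\le\dim\HH^0(S,\cF_1\otimes\cF_2\otimes L)+8w=r^0(Y)+8w,
\]
where the equality follows from Lemma~\ref{lem:global} and
Proposition~\ref{prop:dictionary}.

For general $g$, apply Lemma~\ref{lem:transverse} to $X=\Gamma_g$,
$\mathcal G_j=\rho_j^*\cF_j$ and $M=\rho_1^*L\cong\rho_2^*L$. Pull-back under a
blow-up preserves cohomology, so $M$ is acyclic and
\[
\dim\HH^0(X,\mathcal G_j\otimes M)=\dim\HH^0(S,\cF_j\otimes L)=r^0(Y_j).
\]
As $\rho_j$ is an isomorphism near $D_j$, we continue to write $\tau_j$ for its
pull-back. Its cohomology sheaves are sums of sheaves $\cO_{aD_j}$. The curves
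$D_1$ and $D_2$ have no common component. Therefore $\cO_{aD_1}\otimes\cO_{bD_2}$
has no higher Tor, and it is a sheaf of length $ab\,D_1\cdot D_2=8ab$ supported in
$W$. It follows that $\dim\HH^0(W,\tau_1\otimes\tau_2\otimes M)=8w$, and so
\[
h(g)=r^0(Y_1)+r^0(Y_2)+8w .
\]
This proves \eqref{eq:sum} for $\e=0$.

The manifold $-Y$ is a splice of knots in $-Y_1$ and $-Y_2$. Reversing the
orientation of a homology sphere exchanges $r^0$ and $r^1$, by the duality in
\cite[Section 7]{OS-graded}. So the case $\e=1$ follows from the case $\e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, inequality \eqref{eq:max}]
By symmetry it suffices to compare $Y$ with $Y_1$. Fix $m$ and $\e$. For a finite
free $\Z/2$-graded $\Lambda$-complex $\Pi$, let $t(\Pi)$ be the dimension of the
kernel of $U^m$ on $H^\e(\Pi)$. If $\partial:\Pi^{\e+1}\to\Pi^\e$ is the
differential, the Smith normal form shows that
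\begin{equation}\label{eq:smith}
t(\Pi)=m\rank\partial-\dim_k\mathrm{Im}(\partial\bmod U^m).
\end{equation}
By Proposition~\ref{prop:dictionary}, we must show that
$t(\Pi(\cF_1\otimes\cF_2))\ge t(\Pi(\cF_1))$.

Push $\mathcal K$ forward to $G\times\PP^1$ by $(g,x,y)\mapsto(g,f(x))$, and
represent the result by a finite free complex near $(\id,0)$. Let $\Pi_g$ be its
restriction to $\{g\}\times\Spec\Lambda$. Put
\[
\Pi'=(B_1\otimes_{\F[U]}\Lambda)\otimes_kV_2^{\oplus8},
\]
where $V_2$ is regarded only as a graded vector space. By
Lemma~\ref{lem:family}(2), \eqref{eq:constant} and \eqref{eq:section}, there is an
exact triangle
\begin{equation}\label{eq:triangle}
\Pi'\longrightarrow\Pi_{\id}\longrightarrow\Pi(\cF_1\otimes\cF_2)\longrightarrow\Pi'[1].
\end{equation}

We claim that for general $g$,
\begin{equation}\label{eq:generic}
\Pi_g\cong\Pi(\cF_1)\oplus\Pi'.
\end{equation}
By Lemma~\ref{lem:family}(3), $\rho_1$ identifies
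$\Gamma_g\times_{\PP^1}\Spec\Lambda$ with $\cE$, and this scheme does not contain
$o_2$. So $\rho_2^*\cF_2$ restricts to $\cO\oplus\tau_2$ on it, and
\[
\Pi_g\cong\Pi(\cF_1)\oplus R\Gamma(\cE,\cF_1\otimes L\otimes\tau_2).
\]
The scheme $aD_2\cap\cE$ is finite and flat over $\Lambda$, of degree $8a$. It is a
disjoint union of spectra of complete local rings, whose closed points are the
points of $D_1\cap D_2$. None of them is the node of $D_1$. On the completed local
rings of $\cE$ at these points, $L$ is trivial and $\cF_1\cong B_1\otimes\cO$ by
\eqref{eq:constant}. Hence the second summand is
$B_1\otimes_{\F[U]}R\Gamma(\cE,\tau_2)$. The cohomology of $R\Gamma(\cE,\tau_2)$ is
free over $\Lambda$, of rank $8\dim V_2^{\delta}$ in each parity $\delta$. This
proves \eqref{eq:generic}.

Both $H(\Pi(\cF_1))$ and $H(\Pi(\cF_1\otimes\cF_2))$ have rank one. Using
semicontinuity, \eqref{eq:triangle} and \eqref{eq:generic} in turn, we get
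\[
\rank H(\Pi_g)\le\rank H(\Pi_{\id})\le1+\rank H(\Pi')=\rank H(\Pi_g)
\]
for general $g$. So both inequalities are equalities.

The first equality means that the differentials of $\Pi_g$ have the same ranks as
those of $\Pi_{\id}$. The last term of \eqref{eq:smith} is the rank of a matrix
over $k$ whose entries are regular functions of $g$, so for general $g$ it is at
least its value at $\id$. Therefore
\[
t(\Pi_{\id})\ge t(\Pi_g)=t(\Pi(\cF_1))+t(\Pi').
\]

The second equality means that the connecting homomorphism of
\eqref{eq:triangle} has torsion image. Thus $\Tors H^\e(\Pi_{\id})$ is an extension
of a submodule of $\Tors H^\e(\Pi(\cF_1\otimes\cF_2))$ by a quotient of
$\Tors H^\e(\Pi')$. On modules of finite length, $\dim\Ker U^m$ is subadditive in
extensions. It equals the dimension of the cokernel of $U^m$, so it does not
increase on passing to a submodule or to a quotient. Therefore
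\[
t(\Pi_{\id})\le t(\Pi(\cF_1\otimes\cF_2))+t(\Pi').
\]
The last two displayed inequalities complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:d}]
Put $x^\e=r^\e(Y)-r^\e(Y_1)-r^\e(Y_2)$. The Casson invariant equals
$r^0-r^1-d/2$ by \cite[Theorem 1.3]{OS-graded}, and it is additive under splicing
\cite{BN,FM}. Hence
\[
x^0-x^1=\tfrac12\big(d(Y)-d(Y_1)-d(Y_2)\big).
\]
By \eqref{eq:sum}, both $x^0$ and $x^1$ are non-negative, so
$x^0+x^1\ge|x^0-x^1|$.
\end{proof}

We finish by comparing these bounds with the Seifert fibered case studied in
\cite{KL,KLT}. We use the following description of Floer homology, due to
Ozsv\'ath and Szab\'o \cite{OS-plumbed} and N\'emethi \cite{Nemethi}; see also
\cite{CK}. Let $\Sigma=\Sigma(a_1,\dots,a_n)$ and $a=a_1\cdots a_n$. Define $b_i$ by
$0<b_i<a_i$ and $b_ia/a_i\equiv-1\pmod{a_i}$. Put $\theta_i=b_i/a_i$ and
\[
\Delta(x)=1+x\Big(\frac1a+\sum_i\theta_i\Big)-\sum_i\lceil x\theta_i\rceil\in\Z,
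\qquad x=0,1,2,\dots.
\]
Then $\HF^+(-\Sigma)$ is supported in even degrees, and it is the module of the
graded root defined by the partial sums of $\Delta$. In particular,
$\rank\HFhat(\Sigma)-1$ is the number of sign changes in the sequence of non-zero
values of $\Delta$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For the splices \eqref{eq:seifert}, the three reduced groups are all supported in
odd degree. Thus $x^0=0$ in the proof of Corollary~\ref{cor:d}, and equality holds.

For the second statement we estimate the number of sign changes. We have
$\Delta(x+a)=\Delta(x)+1$, and $\Delta(y)\le2$ for $0\le y\le a$. Fix $0\le y<a$ and
put $\delta(y)=\Delta(y+1)-\Delta(y)$. Among the integers $x\ge0$ congruent to $y$
modulo $a$, at least $|\delta(y)|-2$ satisfy $\Delta(x)\Delta(x+1)<0$. At most
$|\delta(y)|$ of them satisfy both $\Delta(x)\ne0$ and $\Delta(x)\Delta(x+1)\le0$.
So the number of sign changes lies between $\sum_y|\delta(y)|-2a$ and
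$\sum_y|\delta(y)|$. Moreover,
\[
\delta(y)=\frac1a+\sum_i\big(\theta_i-\beta_i(y)\big),\qquad
\beta_i(y)=\lceil(y+1)\theta_i\rceil-\lceil y\theta_i\rceil\in\{0,1\}.
\]
Choose $y$ uniformly at random. The variable $\beta_i$ has mean $\theta_i$ and
depends only on $y$ modulo $a_i$. By the Chinese remainder theorem the $\beta_i$
are independent. Writing $\xi_I=\sum_{i\in I}(\theta_i-\beta_i)$, we conclude that
\[
a^{-1}\rank\HFhat(Y)=\mathbb E\,|\xi_I+\xi_{I'}|+O(1),
\]
where $O(1)$ is bounded by an absolute constant. The manifold $Y_1$ in
\eqref{eq:seifert} has the same $a$ and the same $\theta_i$ for $i\in I$. Its one
further fiber changes the expectation by at most $1$. The same holds for $Y_2$, so
\[
a^{-1}\rank\HFhat(Y_1)=\mathbb E\,|\xi_I|+O(1),\qquad
a^{-1}\rank\HFhat(Y_2)=\mathbb E\,|\xi_{I'}|+O(1).
\]

Now let $a_1,\dots,a_n$ be the first $n$ primes. The variance of $\xi_I+\xi_{I'}$ is
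\[
s^2=\sum_i\theta_i(1-\theta_i)\ge\sum_i\frac{a_i-1}{a_i^2},
\]
which tends to infinity with $n$. Each term of the sum defining $s^2$ is at most
$1/4$, so we may choose the partition so that $\xi_I$ and $\xi_{I'}$ both have
variance $s^2/2+O(1)$. By the central limit theorem for bounded independent
summands, and since the normalized second moments are bounded,
\[
\mathbb E\,|\xi_I+\xi_{I'}|\sim s\sqrt{2/\pi},\qquad
\mathbb E\,|\xi_I|\sim\mathbb E\,|\xi_{I'}|\sim s/\sqrt{\pi}.
\]
The ratio in the statement therefore tends to $1/\sqrt2$.
\end{proof}

Equality can occur in \eqref{eq:sum} with both terms on the right positive. The
sphere $\Sigma(2,3,5,7)$ is a splice of $\Sigma(2,3,35)$ and $\Sigma(5,6,7)$, and
the function $\Delta$ gives the ranks $13$, $5$ and $8$ for their reduced Floer
homologies.

\end{document}
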